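\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\BCr}{\mathrm{BCr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Parity of bijective Cremona transformations via a trace formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
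\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\emph{2020 Mathematics Subject Classification}: 14E07, 14G15, 14C05.
\emph{Keywords}: birational permutations, parity, trace formula.}}

\begin{abstract}
Over a field with $2^m\geq4$ elements, a bijective Cremona transformation of the plane permutes the rational points evenly. The known proofs of this theorem depend on the classification of Sarkisov links and on a study of del Pezzo surfaces degree by degree. We give a short proof that needs no classification and no generators. It uses the trace formula for Frobenius on the Hilbert scheme of two points to orient the set of rational points canonically, and it applies to all geometrically rational surfaces.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

%--------------------Introduction
\section{Introduction}
\label{sect:intro}

Let $X$ be a variety over a finite field $\bF_q$. When neither a birational self-map of $X$ nor its inverse has a rational point of indeterminacy, the map permutes $X(\bF_q)$ and is called a \emph{birational permutation}. Which permutations occur?

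For $X=\bP^2$ these maps are the \emph{bijective Cremona transformations}. They make up a group $\BCr_2(\bF_q)$, and the question asks for the image of
\[
    \sigma_q\colon\BCr_2(\bF_q)\longrightarrow\Sym(\bP^2(\bF_q)).
\]
By work of Cantat \cite{Can09}, with one step supplied in \cite[Section~2]{ALNZ22}, this image
\begin{itemize}[itemsep=0pt]
    \item is the whole symmetric group for $q=2$ and for odd $q$,
    \item contains the alternating group $\Alt(\bP^2(\bF_q))$ for $q=2^m\geq4$.
\end{itemize}
The second case was settled by Asgarli, Lai, Nakahara and Zimmermann \cite{ALNZ22}, and in parallel by Genevois, Lonjou and Urech \cite{GLU21}. Our purpose is to give a simpler proof of their result:

\begin{thm}
\label{thm:main}
Let $q=2^m\geq4$. Every element of $\BCr_2(\bF_q)$ acts on $\bP^2(\bF_q)$ as an even permutation, and $\mathrm{Im}(\sigma_q)=\Alt(\bP^2(\bF_q))$.
\end{thm}

From now on $k=\bF_q$ with $q=2^m\geq4$, and varieties are geometrically integral. In \S\ref{subsect:orient} we define an \emph{orientation} of a finite set, a structure that no odd permutation can preserve. The proof consists in producing an orientation from geometry.

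\begin{thm}
\label{thm:orientation}
For each smooth projective geometrically rational surface $X$ over $k$, the set $X(k)$ has an orientation $o_X$, with the following properties:
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
    \item isomorphisms of surfaces preserve these orientations;
    \item if $Z\to X$ is the blow-up of a closed point that is not rational, then the bijection $Z(k)\to X(k)$ carries $o_Z$ to $o_X$.
\end{enumerate}
\end{thm}

Birational permutations of surfaces factor into such blow-ups and their inverses, so we obtain:

\begin{thm}
\label{thm:surfaces}
A birational permutation of a smooth projective geometrically rational surface $X$ over $k$ acts evenly on $X(k)$.
\end{thm}

Here is the idea. A function $h$ on ordered pairs of distinct points with $h(P,Q)+h(Q,P)=1$ orients $X(k)$, just as a total ordering does. On the line one can take $h=x/(x+y)$. On a surface, such functions exist locally on the space of pairs, with a simple pole along the blown-up diagonal. We add up the local functions and correct the result by the trace of one operator on an exact complex. The trace formula shows that the outcome is independent of all choices. The hypothesis $q\geq4$ allows a $q$-th power to absorb three simple poles.

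\begin{rmk}
\label{rmk:history}
The proof in \cite{ALNZ22} derives generators of $\BCr_2(k)$ from the classification of Sarkisov links \cite{Isk96} and checks them one at a time, after treating conic bundles and del Pezzo surfaces of every degree. The proof in \cite{GLU21} covers all rational surfaces. It extends parity to the whole Cremona group, and then combines the result of \cite{ALNZ22} on elements of finite order with the theorem of Lamy and Schneider \cite{LS21} that involutions generate this group, which again rests on the classification of links.

We use none of these results. Beyond standard facts, evenness is deduced from Fulton's trace formula and the birational invariance of the cohomology of the structure sheaf (Theorems~\ref{thm:fulton} and~\ref{thm:CR}). The idea of following parity through blow-ups comes from \cite{ALNZ22} and \cite{GLU21}. The use of $x/(x+y)$ to detect signs in characteristic two goes back to Berlekamp \cite{Ber76}, and our correction term is modeled on the torsion of a contractible complex.
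\end{rmk}

\subsubsection*{Organization of the paper}
Section~\ref{sect:realizing} recalls why every even permutation occurs. Section~\ref{sect:covers} attaches an orientation to certain double covers and shows that two kinds of modification preserve it. Section~\ref{sect:absence} applies this to the Hilbert scheme of two points and proves the three theorems.

%--------------------Realizing even permutations
\section{Realizing even permutations}
\label{sect:realizing}

For completeness we prove the known half of Theorem~\ref{thm:main}. The strategy is Cantat's, and the map we use appears in \cite[Section~5]{ALNZ22}. We need one classical result.

\begin{thm}[\cite{KM74,Bha81}]
\label{thm:groups}
A subgroup of $\Sym(\bP^2(k))$ that contains $\mathrm{PSL}_3(k)$ either preserves collinearity or contains $\Alt(\bP^2(k))$.
\end{thm}

\begin{prop}[\cite{Can09}]
\label{prop:alt}
The image of $\sigma_q$ contains $\Alt(\bP^2(k))$.
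\end{prop}

\begin{proof}
Identify $k^3$ with $\bF_{q^3}$. The map $x\mapsto x^qx^{q^2}$ is given by three quadratic forms over $k$. Over $\overline{k}$ it becomes the standard quadratic involution, and it sends nonzero vectors of $k^3$ to nonzero vectors. Thus it lies in $\BCr_2(k)$, and it acts on $\bP^2(k)=\bF_{q^3}^*/k^*$ by inversion. For $\alpha\in\bF_{q^3}\setminus k$ the points $1,\alpha,1+\alpha$ are collinear. Their inverses, multiplied by $\alpha(1+\alpha)$, are the linearly independent vectors $\alpha+\alpha^2$, $1+\alpha$, $\alpha$. Now apply Theorem~\ref{thm:groups}.
\end{proof}

%--------------------Orientations from double covers
\section{Orientations from double covers}
\label{sect:covers}

In this section we orient the rational points of a double cover that satisfies a vanishing condition. The following two general theorems will be used.

\begin{thm}[\cite{Ful78}]
\label{thm:fulton}
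Let $\cF$ be a coherent sheaf on a projective $k$-scheme $Y$. Let $\Phi\colon\cF\to\cF$ be additive, with $\Phi(gx)=g^q\Phi(x)$ for local sections $g$ of $\cO_Y$ and $x$ of $\cF$. Then, writing $\cF(y)$ for the fiber at $y$,
\[
    \sum_j(-1)^j\tr\bigl(\Phi\mid H^j(Y,\cF)\bigr)=\sum_{y\in Y(k)}\tr\bigl(\Phi\mid\cF(y)\bigr).
\]
\end{thm}

\begin{thm}[{\cite[Theorem~1]{CR11}}]
\label{thm:CR}
Over a perfect field, the groups $H^j(Y,\cO_Y)$ are birational invariants of a smooth projective variety $Y$. A birational morphism $\pi\colon Y'\to Y$ of such varieties satisfies $R\pi_*\cO_{Y'}=\cO_Y$.
\end{thm}

%----------
\subsection{Orientations and parity}
\label{subsect:orient}

Let $\Omega$ be a finite set with a fixed-point-free involution $\tau$. A \emph{weight} is a function $w\colon\Omega\to k$ such that $w(y)+w(\tau y)=1$ for all $y$. The sum of two weights is $\tau$-invariant, so we may set
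\[
    \langle w,w'\rangle=\sum_{y\in\Omega/\tau}(w+w')(y).
\]
An \emph{orientation} of $(\Omega,\tau)$ is a $k$-valued function $o$ on the set of weights such that
\[
    o(w)+o(w')=\langle w,w'\rangle\quad\text{for all }w,w'.
\]
Since $\langle w,w'\rangle+\langle w',w''\rangle=\langle w,w''\rangle$, there is exactly one orientation taking a given value at a given weight. By an orientation of a finite set $S$ we mean an orientation of the set of ordered pairs of distinct elements of $S$, with $\tau$ the swap.

\begin{lemma}
\label{lem:even}
A permutation $g$ of $S$ that preserves an orientation $o$ is even.
\end{lemma}

\begin{proof}
Order $S$, and let $w(P,Q)$ be $1$ if $P<Q$ and $0$ otherwise. The number of inversions of $g$ modulo $2$ is $\langle w,w\circ g\rangle=o(w)+o(w\circ g)=0$.
\end{proof}

%----------
\subsection{Complexes with an involution}
\label{subsect:linear}

Work over any field of characteristic two, and write $[u,v]=uv+vu$. A \emph{module} is a finite-dimensional vector space with a linear involution $\tau$. We put $\eps=1+\tau$, so that $\eps^2=0$. A \emph{complex} is a module with a $\tau$-equivariant endomorphism $\partial$ of square zero; we ignore gradings. A \emph{contraction} is an equivariant endomorphism $s$ with $[\partial,s]=1$.

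\begin{lemma}
\label{lem:linear}
\leavevmode
\begin{enumerate}[label=\textup{(\arabic*)},itemsep=0pt]
    \item\label{lin:split} An exact sequence of modules $0\to V'\to V\to V''\to0$ splits if $V'\cap\eps V=\eps V'$.
    \item\label{lin:contract} A complex $C$ has a contraction if both $C$ and $\eps C$ are exact.
    \item\label{lin:extend} Suppose that an exact sequence of complexes $0\to C'\to C\to C''\to0$ splits as a sequence of modules. Given contractions $s'$ of $C'$ and $s''$ of $C''$, some contraction of $C$ induces both.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{lin:split} By the Jordan form of $\eps$, the module $V''$ is a direct sum of free and trivial modules. So it suffices to lift each invariant vector of $V''$ to an invariant vector. If $v$ is any lift, then $\eps v=\eps v'$ for some $v'\in V'$, and $v+v'$ is an invariant lift.

\ref{lin:contract} Let $V=\ker\partial=\partial C$. As $\eps C$ is exact, $V\cap\eps C=\partial\eps C=\eps V$. By \ref{lin:split} we have $C=V\oplus W$ as modules, and $\partial\colon W\to V$ is bijective. Let $s$ be its inverse on $V$ and zero on $W$.

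\ref{lin:extend} Write $\partial=\left(\begin{smallmatrix}\partial'&e\\0&\partial''\end{smallmatrix}\right)$, where $\partial'e=e\partial''$, and take $s=\left(\begin{smallmatrix}s'&s'es''\\0&s''\end{smallmatrix}\right)$.
\end{proof}

%----------
\subsection{The orientation of an acyclic double cover}
\label{subsect:construction}

Let $M$ be a smooth projective variety of dimension $n$ over $k$. A \emph{double cover} of $M$ is a finite, flat, separable morphism of varieties $\rho\colon\widetilde M\to M$ of degree two. We regard $\cA=\rho_*\cO_{\widetilde M}$ and its twists by divisors as subsheaves of the function field of $\widetilde M$. Let $\tau$ be the covering involution, so that $\eps=1+\tau$ is the trace. Locally $\cA$ has a basis $1,z$. The functions $\eps(z)$ define an effective divisor $B$ on $M$, and there is an exact sequence
\begin{equation}
\label{eqn:trace}
    0\longrightarrow\cO\longrightarrow\cA\xrightarrow{\ \eps\ }\cO(-B)\longrightarrow0.
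\end{equation}
Let $\Omega_\rho$ be the set of $k$-points of $\widetilde M$ that do not lie over $B$. The involution $\tau$ acts freely on it. We call $\rho$ \emph{acyclic} if all cohomology groups of $\cO(-B)$ and $\cO(-2B)$ vanish. Assume this from now on.

Consider a finite family $(D_i)_{i\in R}$ of effective divisors on $M$ with no common point. For $I\subset R$ put $D_I=\sum_{i\in I}D_i$. The family is an \emph{atlas} if, for every nonempty $I$,
\begin{enumerate}[label=(\alph*),itemsep=0pt]
    \item\label{atlas:h} there is $h_I\in H^0(\cA(B+D_I))$ with $\eps(h_I)=1$;
    \item\label{atlas:van} $\cO(-B-D_I)$ and $\cO(-2B-D_I)$ have cohomology only in degree $n$.
\end{enumerate}
Atlases exist: take hyperplane sections $L_i$ with no common point, and put $D_i=NL_i$ with $N\gg0$. Condition~\ref{atlas:h} holds because $\eps\colon\cA(B)\to\cO$ is onto and $M\setminus L_i$ is affine. Condition~\ref{atlas:van} holds by Serre duality and Serre vanishing. For the same reasons, the union of this family with any given atlas is an atlas once $N\gg0$.

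\begin{lemma}
\label{lem:koszul}
Let $D$ be a divisor such that $\cO(-B-D-D_I)$ and $\cO(-2B-D-D_I)$ have cohomology only in degree $n$ for all $I\subset R$, including $I=\emptyset$. Let
\[
    C(D)=\bigoplus_{I\subset R}H^n\bigl(\cA(-B-D-D_I)\bigr),
\]
where $\partial$ is the sum of the maps induced by the inclusions $\cO(-D_I)\subset\cO(-D_{I\setminus\{i\}})$, $i\in I$. Then $\eps C(D)=\bigoplus_IH^n(\cO(-B-D-D_I))$. Both $C(D)$ and $\eps C(D)$ are exact, so $C(D)$ has a contraction.
\end{lemma}

\begin{proof}
Put $\cL=\cO(-B-D-D_I)$. By \eqref{eqn:trace}, the sheaf $\cA\otimes\cL$ has cohomology only in degree $n$. On this sheaf $\eps$ is the composition
\[
    \cA\otimes\cL\longrightarrow\cL(-B)\longrightarrow\cL\longrightarrow\cA\otimes\cL.
\]
On $H^n$, the first two maps are onto because they are generically onto. The third is injective because $H^{n-1}(\cL(-B))=0$. This identifies $\eps C(D)$.

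So $C(D)$ and $\eps C(D)$ are obtained by applying $H^n$ to the Koszul complex of the $D_i$ tensored with a vector bundle. The Koszul complex is exact, as the $D_i$ have no common point. Exactness survives because all terms have cohomology only in degree $n$. Lemma~\ref{lem:linear}\,\ref{lin:contract} gives the contraction.
\end{proof}

Fix an atlas and a choice of the functions $h_I$. For $a=1,2,3,4$ consider the complex
\[
    C_a=\bigoplus_{\emptyset\neq I\subset R}H^n\bigl(\cA(-aB-aD_I)\bigr),
\]
with $\partial$ defined as before and zero on the summands with $|I|=1$. Since $\rho$ is acyclic, Lemma~\ref{lem:koszul} applies to $D=0$, and the summand $I=\emptyset$ of $C(0)$ vanishes. Hence $C_1=C(0)$ has a contraction $s$. We introduce three more operators.
\begin{itemize}[itemsep=0pt]
    \item The map $h\colon C_{a+1}\to C_a$ is multiplication by $h_I$ on the summand $I$. Note that $h+\tau h\tau$ is the map induced by inclusion of sheaves.
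    \item The map $\delta=[\partial,h]\colon C_{a+1}\to C_a$ commutes with $\partial$. Its components are multiplication by the $\tau$-invariant functions $h_I+h_{I\setminus\{i\}}$, so it is equivariant.
    \item The $k$-linear map $F\colon C_1\to C_3$ is induced by $x\mapsto x^q$. It commutes with $\partial$ and $\tau$.
\end{itemize}

\begin{lemma}
\label{lem:vanish}
We have $\tr(uF)=0$ for every equivariant linear map $u\colon C_3\to C_1$.
\end{lemma}

\begin{proof}
Because $q\geq4$, the $q$-th power also induces an equivariant map $F'\colon C_1\to C_4$, and $F=(h+\tau h\tau)F'$. So $uF=v+\tau v\tau$ with $v=uhF'$. The two terms have the same trace.
\end{proof}

Now define a scalar and a function on $\Omega_\rho$ by
\[
    \beta(h)=\tr\bigl(s\,h\,\delta\,F\mid C_1\bigr),
    \qquad
    w_h(y)=\sum_{I\neq\emptyset,\ \rho(y)\notin D_I}h_I(y).
\]
The last sum runs over the nonempty subsets of the nonempty set $\{i:\rho(y)\notin D_i\}$. It has an odd number of terms, so $w_h$ is a weight.

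\begin{prop}
\label{prop:canonical}
The orientation $o_\rho$ of $\Omega_\rho$ defined by $o_\rho(w_h)=\beta(h)$ does not depend on the contraction, the functions $h_I$, or the atlas.
\end{prop}

\begin{proof}
We use repeatedly that $\tr([\partial,u]\,v)=\tr(u\,[\partial,v])$.

\medskip\noindent\textbf{The contraction.}
If $s'$ is another one, then $s+s'=[\partial,ss']$. Since $[\partial,h\delta F]=\delta\delta F$, Lemma~\ref{lem:vanish} gives
\[
    \tr\bigl((s+s')h\delta F\bigr)=\tr(ss'\delta\delta F)=0.
\]

\noindent\textbf{The functions.}
Let $h'$ be another choice, and put $\delta'=[\partial,h']$ and $\theta=h+h'$. Then $\theta$ is equivariant, and
\[
    h\delta+h'\delta'=h[\partial,\theta]+\theta\delta'=[\partial,h\theta]+\delta\theta+\theta\delta'.
\]
The last two terms are equivariant, so by Lemma~\ref{lem:vanish}
\[
    \beta(h)+\beta(h')=\tr\bigl(s\,[\partial,h\theta F]\bigr)=\tr(h\theta F).
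\]
On the summand $I$, the operator $h\theta F$ comes from the endomorphism $x\mapsto h_I\theta_Ix^q$ of the line bundle $\rho^*\cO(-B-D_I)$, where $\theta_I=h_I+h'_I$. This line bundle has cohomology only in degree $n$, and we apply Theorem~\ref{thm:fulton} to it. If $\ell$ is a local equation of $B+D_I$, the local trace at $y\in\widetilde M(k)$ is the value at $y$ of the regular function $(h_I\ell)(\theta_I\ell)\ell^{q-3}$. This value is $0$ if $\ell(y)=0$, and $h_I(y)\theta_I(y)$ otherwise. In the second case $y$ and $\tau y$ together contribute $\theta_I(y)$. Summing over $I$, we get
\[
    \beta(h)+\beta(h')=\sum_{y\in\Omega_\rho/\tau}\ \sum_{I\neq\emptyset,\ \rho(y)\notin D_I}\theta_I(y)=\langle w_h,w_{h'}\rangle.
\]
So $h$ and $h'$ define the same orientation.

\medskip\noindent\textbf{The atlas.}
Given two atlases, there is a third whose union with each of them is an atlas. It therefore suffices to compare an atlas $(D_i)_{i\in R}$ with an atlas having one more member $D_0$. Keep the $h_I$, and choose $h_{I\cup\{0\}}=h_{\{0\}}$ for all $I\subset R$. At each $y$ this adds an even number of equal terms to $w_h(y)$, so the weight is unchanged.

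The new complex $C_1^+$ fits into an exact sequence
\[
    0\longrightarrow C_1\longrightarrow C_1^+\longrightarrow C(D_0)\longrightarrow0
\]
that splits as a sequence of modules. By Lemmas~\ref{lem:koszul} and~\ref{lem:linear}\,\ref{lin:extend}, we may use a contraction of $C_1^+$ that restricts to $s$ on $C_1$. The new operator $h\delta F$ restricts to the old one on $C_1$. It induces zero on the quotient, since the relevant components of $\delta$ are $h_{\{0\}}+h_{\{0\}}=0$. So $\beta(h)$ is unchanged as well.
\end{proof}

%----------
\subsection{Modifying the double cover}
\label{subsect:modify}

We keep the acyclic double cover $\rho$ of $M$, and change first the base and then the algebra.

\begin{lemma}
\label{lem:pullback}
Let $\pi\colon M'\to M$ be a birational morphism from a smooth projective variety, and let $\rho'$ be the pullback of $\rho$. Then $\rho'$ is acyclic. If $\Omega_{\rho'}\to\Omega_\rho$ is bijective, it carries $o_{\rho'}$ to $o_\rho$.
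\end{lemma}

\begin{proof}
By Theorem~\ref{thm:CR} and the projection formula, $\pi^*$ is an isomorphism on the cohomology of any vector bundle. So $\rho'$ is acyclic, and an atlas and its functions $h_I$ pull back to such data for $\rho'$. The complexes $C_a$, their operators and the weight $w_h$ stay the same.
\end{proof}

\begin{lemma}
\label{lem:shrink}
Let $G\subset M$ be an effective divisor that shares no component with $B$ and is a scheme over a finite extension $\kappa\neq k$ of $k$. Let $\rho'$ be the double cover of $M$ given by the subalgebra $\cA'=\cO+\cA(-G)$. If $\rho'$ is also acyclic, then $\Omega_{\rho'}=\Omega_\rho$ and $o_{\rho'}=o_\rho$.
\end{lemma}

\begin{proof}
The covers agree away from $G$, which has no $k$-point, and the divisor of $\rho'$ is $B'=B+G$. So $\Omega_{\rho'}=\Omega_\rho$. Choose a family that is an atlas for both covers. Functions $h_I$ for $\rho$ also serve for $\rho'$, because $\cA(B)\subset\cA'(B')$, and they give the same weight. We must show that the two traces $\beta$ and $\beta'$ agree.

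The sheaf $\cQ=\cA(-B)/\cA'(-B')$ is a module over $\cO_{2G}$. Its long exact sequences give an exact sequence of complexes, compatible with the operators $h\delta F$:
\begin{equation}
\label{eqn:kernel}
    0\longrightarrow K\longrightarrow C_1'\longrightarrow C_1\longrightarrow0,
    \qquad
    K=\bigoplus_{I\neq\emptyset}H^{n-1}\bigl(\cQ(-D_I)\bigr).
\end{equation}

We claim that $K\cap\eps C_1'=\eps K$. The left side is the kernel of $\eps C_1'\to\eps C_1$. By the description of these spaces in Lemma~\ref{lem:koszul}, it is the image of $\bigoplus_IH^{n-1}(\cO_G(-B-D_I))$ in $K$. On the other hand, the endomorphism $\eps$ of $\cQ$ factors as
\[
    \cQ\longrightarrow\cO_G(-B)\longrightarrow\cQ.
\]
The first map is onto outside $G\cap B$, which has dimension less than $n-1$. It is therefore onto on $H^{n-1}$ after any twist, and the claim follows. Thus \eqref{eqn:kernel} splits as a sequence of modules, by Lemma~\ref{lem:linear}\,\ref{lin:split}. Also $K$ and $\eps K$ are exact, being kernels of surjections between exact complexes.

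As $\kappa/k$ is separable, the $\kappa$-structure of $G$ extends to $2G$. So $K$ is a complex over $\kappa$, and Lemma~\ref{lem:linear}\,\ref{lin:contract} gives a $\kappa$-linear contraction $s_K$. By Lemma~\ref{lem:linear}\,\ref{lin:extend}, the sum $\beta+\beta'$ is the trace over $k$ of the endomorphism $\Psi=s_Kh\delta F$ of $K$. The components of $h\delta F$ come from sheaf maps of the form $x\mapsto gx^q$, so $\Psi\lambda=\lambda^q\Psi$ for all $\lambda\in\kappa$. Taking $\lambda\notin k$, we find that
\[
    \Psi=\bigl[(\lambda^q+\lambda)^{-1}\Psi,\ \lambda\bigr]
\]
is a commutator. Its trace is zero.
\end{proof}

%--------------------Absence of odd permutations
\section{Absence of odd permutations}
\label{sect:absence}

We now apply Section~\ref{sect:covers} to the cover of unordered pairs by ordered pairs. This gives Theorem~\ref{thm:orientation}, from which the other two theorems follow.

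%----------
\subsection{The Hilbert scheme of two points}
\label{subsect:hilb}

Let $X$ be a smooth projective variety of dimension $d\geq1$. Let $X^{[2]}$ be the Hilbert scheme of subschemes of length two, and $\rho_X\colon Y\to X^{[2]}$ its universal family. We recall the standard description of $Y$, which holds in every characteristic. A point of $Y$, with values in any scheme, consists of a point $P$ of $X$ and a quotient of length one of the ideal of $P$. Such a quotient is supported at a second point $Q$. Thus $Y$ is the projectivization of the ideal of the diagonal in $X\times X$, that is, the blow-up of the diagonal.

In particular $Y$ is smooth, and so is $X^{[2]}$ because $\rho_X$ is flat. The map $\rho_X$ is a double cover whose involution swaps $P$ and $Q$. Its algebra is spanned locally by the functions $g(P)$, with $g$ a local function on $X$. So the ideal of $\rho_X^*B$ is generated by the functions $g(P)+g(Q)$, which means that $\rho_X^*B$ is the exceptional divisor $\widetilde\Delta\subset Y$. Hence $\Omega_{\rho_X}$ is the set of ordered pairs of distinct points of $X(k)$.

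\begin{prop}
\label{prop:acyclic}
If $X$ is geometrically rational, then $\rho_X$ is acyclic.
\end{prop}

\begin{proof}
The smooth projective varieties $Y$, $\widetilde\Delta$ and $X^{[2]}$ are geometrically rational. For the last one, note that $(\bP^d)^{[2]}$ is a $\bP^2$-bundle over the Grassmannian of lines. By Theorem~\ref{thm:CR}, the only cohomology of each structure sheaf is $H^0=k$. Comparing $X^{[2]}$ with $Y$ through \eqref{eqn:trace}, we see that $\cO(-B)$ has no cohomology. Comparing $Y$ with $\widetilde\Delta$, we see that $\cA(-B)=\rho_{X*}\cO(-\widetilde\Delta)$ has none. Then \eqref{eqn:trace} twisted by $-B$ gives the same for $\cO(-2B)$.
\end{proof}

For such $X$ we define the orientation of $X(k)$ to be $o_X=o_{\rho_X}$. By Proposition~\ref{prop:canonical} it depends on no choices, so isomorphisms preserve it.

%----------
\subsection{Blowing up a point that is not rational}
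\label{subsect:blowup}

\begin{proof}[Proof of Theorem~\ref{thm:orientation}]
Only the second property remains. Let $\pi\colon Z\to X$ be the blow-up of a closed point $p$ with residue field $\kappa\neq k$. Let $\cA$ be the algebra of $\rho_Z$. Its subalgebra generated locally by the functions pulled back from $X$ contains $\cO$, and $\cA/\cO$ is invertible. So this subalgebra equals $\cO+\cJ\cA$ for an ideal $\cJ$ on $Z^{[2]}$. Let $\Sigma$ be the subscheme defined by $\cJ$.

We claim that $\Sigma\cong\bP^2_\kappa$. A morphism $T\to\Sigma$ is a family $\xi\subset Z\times T$, flat of degree two over $T$, such that $\xi\to X$ factors through a morphism $T\to X$. The image of $T$ must be supported at $p$, since $\pi$ is an isomorphism elsewhere. Near $p$, with local parameters $x,y$, the surface $Z$ is cut out in $X\times\bP^1$ by the linear form $xv+yu$, where $[u:v]$ are the coordinates on $\bP^1$. This form vanishes on $\xi$, which is a relative divisor of degree two in $\bP^1_T$. Hence $x=y=0$ on $T$. So $\Sigma$ is the scheme of effective divisors of degree two on the exceptional curve $\bP^1_\kappa$, as claimed.

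Let $M\to Z^{[2]}$ be the blow-up of $\Sigma$. It is smooth, and its exceptional divisor $G$ is an irreducible $\kappa$-scheme. Let $\rho$ be the pullback of $\rho_Z$ to $M$, with algebra $\cA_M$. The divisor $B$ of $\rho$ does not contain $G$, because a general point of $\Sigma$ is a reduced subscheme of $Z$.

On $M$, the functions from $X$ generate the subalgebra $\cO+\cA_M(-G)$, which is locally free of rank two. The corresponding double cover $\rho'$ is therefore a flat family of subschemes of $X$ of length two. It is the pullback of $\rho_X$ along a morphism $M\to X^{[2]}$, and this morphism is birational. We obtain maps
\[
    \Omega_{\rho_Z}\longleftarrow\Omega_\rho=\Omega_{\rho'}\longrightarrow\Omega_{\rho_X}.
\]
The left arrow is bijective because $\Sigma$ has no $k$-point. The resulting map from left to right is $(P,Q)\mapsto(\pi(P),\pi(Q))$, so the right arrow is bijective too. By Proposition~\ref{prop:acyclic} and Lemma~\ref{lem:pullback}, both $\rho$ and $\rho'$ are acyclic and both arrows preserve orientations. Finally $o_\rho=o_{\rho'}$ by Lemma~\ref{lem:shrink}.
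\end{proof}

%----------
\subsection{Proof of the main theorem}
\label{subsect:conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:surfaces}]
A birational permutation $f$ restricts to an isomorphism $U\to V$ between open subsets of $X$ that contain $X(k)$. There is a composition $\pi_1\colon Z\to X$ of blow-ups at closed points, none lying over $U$, such that $\pi_2=f\pi_1$ is a morphism \cite[Tag~0C5H]{Stacks}. Then $\pi_2$ is an isomorphism over $V$, so it is a composition of blow-ups at closed points, none lying over $V$ \cite[Tag~0C5R]{Stacks}. No center of either sequence is rational. By Theorem~\ref{thm:orientation}, both $\pi_1$ and $\pi_2$ carry $o_Z$ to $o_X$. Hence $f$ preserves $o_X$, and it is even by Lemma~\ref{lem:even}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:surfaces} for $X=\bP^2$ gives $\mathrm{Im}(\sigma_q)\subset\Alt(\bP^2(k))$. Proposition~\ref{prop:alt} gives the opposite inclusion.
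\end{proof}

\begin{rmk}
The construction of $o_X$ in \S\ref{subsect:hilb} works in every dimension. So every automorphism of a smooth projective geometrically rational variety over $k$ acts evenly on its rational points.
\end{rmk}

\end{document}
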